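\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proofclaim}{\par\noindent{\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt}}

\newcommand{\dict}{\vec{\chi}_{\rm a}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\AD}[1]{{\sc Acyclic $#1$-Dicolourability}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\let\le\leqslant
\let\ge\geqslant

\title{The complexity of acyclic dicolouring\\ in tournaments and multipartite tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

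\begin{abstract}
An acyclic $k$-dicolouring of an oriented graph is a $k$-colouring of its vertices in which no directed cycle is monochromatic or alternates between two colours. Bang-Jensen, Picasarri-Arrieta, and Yeo showed that one can decide in polynomial time whether a tournament has an acyclic $2$-dicolouring. They conjectured that the same is true for every fixed number of colours and, more strongly, that there are only finitely many $k$-critical tournaments for each $k$. We prove that, for every $k\ge3$, the problem is NP-complete on tournaments and there are infinitely many $k$-critical tournaments. For two colours, we give a polynomial-time algorithm for all multipartite tournaments with at most two parts of size greater than one, in particular for bipartite tournaments, and we prove NP-completeness for tripartite tournaments. More generally, we determine the complexity for every $k$ and every hereditary class of complete multipartite underlying graphs. We also settle the cases of split digraphs and of bounded independence number.

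\medskip
\noindent{\bf Keywords:} Acyclic dichromatic number; tournaments; multipartite tournaments; critical tournaments; split digraphs; NP-completeness.
\end{abstract}

\section{Introduction}

We refer to~\cite{BG} for standard terminology. All digraphs are oriented graphs, and their paths and cycles are directed. We write $A\Ra B$ when every vertex of $A$ dominates every vertex of $B$.

Let $\phi\colon V(D)\to[k]$ be a colouring of $D$, with colour classes $V_1,\dots,V_k$. A cycle is {\bf bad} if it is monochromatic or alternates between two colours, that is, if it lies in some $D[V_i]$ or in some bipartite digraph $D[V_i,V_j]$. If no cycle is bad, then $\phi$ is an {\bf acyclic $k$-dicolouring}. The least $k$ for which such a colouring exists is the {\bf acyclic dichromatic number} $\dict(D)$, and \AD{k} is the problem of deciding whether $\dict(D)\le k$. These notions are due to Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY}, who showed that the problem is NP-complete for every $k\ge2$, but obtained the following for tournaments.

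\begin{theorem}[Bang-Jensen {\it et al.}~\cite{BPY}]\label{thm:BPY}
\AD{2} is solvable in polynomial time on tournaments.
\end{theorem}

They conjectured that Theorem~\ref{thm:BPY} extends to every fixed $k$. They also made the stronger conjecture that for each $k$ there are finitely many {\bf $k$-critical} tournaments, that is, tournaments $T$ with $\dict(T)=k$ whose proper subtournaments all have smaller acyclic dichromatic number. For $k=2$, they asked about multipartite tournaments, split digraphs, semicomplete split digraphs, and digraphs of bounded independence number.

Since then, Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta~\cite{ACCNP} have proved two other conjectures of~\cite{BPY}, on acyclic heroes and on a local-to-global property. Liu, Yang, and Zhang~\cite{LYZ} have improved the bound for random tournaments and found the smallest $3$-critical and $4$-critical tournaments. To our knowledge, the conjectures and questions of the previous paragraph have remained open. The case of bipartite tournaments was recently recalled by Bang-Jensen, Bessy, and Reinald~\cite{BBR}.

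In this paper we settle all of them. A {\bf multipartite tournament} is an orientation of a complete multipartite graph, and a part is {\bf non-trivial} if it has at least two vertices. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $k\ge2$, and let $\mathcal G$ be a class of complete multipartite graphs closed under taking induced subgraphs. On orientations of graphs in $\mathcal G$, \AD{k} is NP-complete if
\begin{enumerate}[label={\rm(\roman*)}]
\item $k\ge3$, and $\mathcal G$ contains all complete graphs or all complete bipartite graphs; or
\item $k=2$, and $\mathcal G$ contains all complete tripartite graphs or all complete multipartite graphs in which at most one part has more than two vertices.
\end{enumerate}
In every other case it is solvable in polynomial time.
\end{theorem}

So, unless ${\rm P}={\rm NP}$, Theorem~\ref{thm:BPY} extends to no larger number of colours. It does extend to bipartite tournaments, to semicomplete split digraphs (which have at most one non-trivial part), and to multipartite tournaments with parts of bounded size. The conjecture on critical tournaments fails unconditionally.

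\begin{theorem}\label{thm:critical}
The number of $k$-critical tournaments is finite if and only if $k\le2$.
\end{theorem}

We use the following two facts throughout. The first is immediate from the definition, and the second follows from the first.

\begin{observation}\label{obs}
Every acyclic dicolouring has the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If two opposite vertices of a $4$-cycle have the same colour, then the other two do not.
\item If $A$ and $B$ are disjoint monochromatic sets and every vertex of $A$ is adjacent to every vertex of $B$, then the sets $N^+(a)\cap B$, $a\in A$, are nested, and so are the sets $N^-(a)\cap B$.
\end{enumerate}
\end{observation}

Section~\ref{sec:three} deals with three or more colours and contains the proof of Theorem~\ref{thm:critical}. In Section~\ref{sec:algo} we give our algorithms for two colours. In Section~\ref{sec:two} we prove the corresponding hardness results, and we treat split digraphs and bounded independence number. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:dichotomy}, and end with open problems in Section~\ref{sec:remarks}. Membership in NP is clear in all cases and will not be mentioned again.

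\section{Three or more colours}\label{sec:three}

We pass from $k$ to $k+1$ colours with a construction used for split digraphs in~\cite[Section~4.1]{BPY}, whose short proof we include. For each $k\ge1$, fix a tournament $R_k$ with $\dict(R_k)=k$. It exists because $\dict$ is unbounded on tournaments~\cite[Section~2]{BPY} and drops by at most one when a vertex is deleted. Given a tournament $T$, let $T^{+k}$ be the strong tournament consisting of $T$, $R_k$, and a new vertex $v$, with $v\Ra T\Ra R_k\Ra v$.

\begin{lemma}[\cite{BPY}]\label{lem:lift}
If $\dict(T)\le k$, then $\dict(T^{+k})\le k+1$. If $T$ is strong, then the converse holds.
\end{lemma}
\begin{proof}
For the first part, colour $T$ and $R_k$ from $[k]$ and give $v$ a new colour. For the converse, take an acyclic $(k+1)$-dicolouring of $T^{+k}$ in which $v$ has colour $k+1$. We are done unless $T$ uses both $k+1$ and some other colour. In that case $R_k$ avoids $k+1$, so it uses every colour of $[k]$. As $T$ is strong, it has an arc $xy$ such that $y$ has colour $k+1$ and $x$ does not. If $z\in V(R_k)$ has the colour of $x$, then $(v,x,y,z)$ is bad, a contradiction.
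\end{proof}

\subsection{Complexity for tournaments}

\begin{theorem}\label{thm:tournaments}
For every $k\ge3$, \AD{k} is NP-complete on tournaments.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lift}, it suffices to prove hardness for $k=3$ and strong tournaments. We reduce from $2$-colourability of $3$-uniform hypergraphs, which is NP-complete~\cite{Lov}. Let $\mathcal H$ be such a hypergraph on $[n]$. We build a tournament $T$ on $A\cup B\cup C\cup C'$.

The set $A$ contains a vertex $a_i$ for each $i\in[n]$, and a directed triangle on $\{a_{e,i}:i\in e\}$ for each edge $e$ of $\mathcal H$. We order these vertices and triangles linearly and direct all arcs between them forward. The set $B=\{b_0,\dots,b_{2n+1}\}$ is transitive, with $b_i\to b_j$ for $i<j$. The arcs between $A$ and $B$ are given by
\[
N^+(a_i)\cap B=\{b_0,\dots,b_{2i-2}\}\cup\{b_{2i-1}\},\qquad
N^+(a_{e,i})\cap B=\{b_0,\dots,b_{2i-2}\}\cup\{b_{2i}\}.
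\]
Finally, $C$ and $C'$ are directed triangles, $A\Ra C\cup C'$, and $B\Ra C\Ra C'\Ra B$. (This use of two triangles is borrowed from~\cite[Section~4.1]{BPY}.) Clearly $T$ is strong.

\begin{claim}
If $\mathcal H$ is $2$-colourable, then $\dict(T)\le3$.
\end{claim}
\begin{proofclaim}
Colour $\mathcal H$ properly with $1$ and $2$. Give $a_{e,i}$ the colour of $i$, and $a_i$ the other colour. Use both $1$ and $2$ on each of $C$ and $C'$, and colour $B$ with $3$. The only cycles of $T-B$ are triangles, and none is monochromatic. For $j\in\{1,2\}$, the out-neighbourhoods in $B$ of the vertices coloured $j$ are nested, since $a_i$ and $a_{e,i}$ have different colours. Hence $T[V_j,B]$ is acyclic.
\end{proofclaim}

\begin{claim}
If $\dict(T)\le3$, then $\mathcal H$ is $2$-colourable.
\end{claim}
\begin{proofclaim}
Let $\phi$ be an acyclic $3$-dicolouring. Suppose that the colour of some $b\in B$ appears on $C$. Then it does not appear on $C'$, so $C'$ uses both other colours. There is an arc $uu'$ of $C$ with $\phi(u)\ne\phi(u')=\phi(b)$, and a vertex $w\in C'$ with $\phi(w)=\phi(u)$. The cycle $(b,u,u',w)$ is bad, a contradiction.

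Since $C$ uses at least two colours, it follows that $B$ is monochromatic, say of colour $3$. The triangles $(a,b_0,b_{2n+1})$, $a\in A$, show that $A$ uses only colours $1$ and $2$. The cycle $(a_i,b_{2i-1},a_{e,i},b_{2i})$ shows that $\phi(a_{e,i})=3-\phi(a_i)$. As no triangle of $A$ is monochromatic, $i\mapsto\phi(a_i)$ is a proper colouring of $\mathcal H$.
\end{proofclaim}
The two claims prove the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}

The only $1$-critical and $2$-critical tournaments are the single vertex and the directed triangle. For larger $k$ we perturb the longest arcs of a circulant tournament, in the spirit of the critical tournaments of Neumann-Lara and Urrutia~\cite{NU} for the dichromatic number.

For $t\ge2$, let $T_t$ have vertices $a_i,b_i$ for $i\in\mathbb Z_{2t+1}$. We put $a_i\to b_i$, and $\{a_i,b_i\}\Ra\{a_{i+j},b_{i+j}\}$ for $1\le j\le t$, except that the arc $b_ia_{i+t}$ is reversed for every $i$. This tournament is strong.

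\begin{lemma}\label{lem:Tt}
We have $\dict(T_t)\ge3$, but $\dict(T')\le2$ for every subtournament $T'$ of order at most $2t$.
\end{lemma}
\begin{proof}
Suppose that $T_t$ has an acyclic $2$-dicolouring. Some colour, say $1$, appears on at least $t+1$ of the $a_i$. These vertices induce a transitive tournament, whose source we may assume to be $a_0$. Hence they are exactly $a_0,\dots,a_t$. If $b_0$ has colour $1$, then $(b_0,a_1,a_t)$ is bad. If it has colour $2$, then $(b_0,a_1,a_{t+1},a_0)$ is bad.

A subtournament of order at most $2t$ misses some pair $\{a_i,b_i\}$, so by symmetry it remains to colour $T_t-\{a_0,b_0\}$. Use colour $1$ for the indices $1,\dots,t$ and colour $2$ for $t+1,\dots,2t$. Both classes are transitive. For $1\le i\le t$, give $a_i,b_i,a_{t+i},b_{t+i}$ the heights $6i+4$, $6i$, $6i+1$, $6i-3$, respectively. For $i,l\in[t]$, the arcs between the pairs of indices $i$ and $t+l$ leave the first pair if $l\le i$ and enter it if $l>i$, except for the arcs $a_{t+i}b_i$ and $a_ib_{t+i+1}$. In all cases the height decreases along the arc, so there is no alternating cycle.
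\end{proof}

By Lemmas~\ref{lem:lift} and~\ref{lem:Tt} and induction, for all $k\ge3$ and $t\ge2$ there is a strong tournament with $\dict\ge k$ whose subtournaments of order at most $2t$ all have $\dict\le k-1$. A minimal subtournament with $\dict\ge k$ is $k$-critical and has more than $2t$ vertices. This proves Theorem~\ref{thm:critical}.\qed

\subsection{Complexity for bipartite tournaments}

\begin{theorem}\label{thm:bipartite}
For every $k\ge3$, \AD{k} is NP-complete on bipartite tournaments.
\end{theorem}
\begin{proof}
We reduce from $k$-colourability of a graph $G$, given with partitions $\mathcal P_1,\dots,\mathcal P_k$ of $V(G)$ into cliques such that every edge lies in one of these cliques. This is NP-hard. Indeed, in an arbitrary graph, replace each vertex $v$ of degree $d$ by vertices $v_1,\dots,v_d$, one for each incident edge, and add cliques $W_1,\dots,W_{d-1}$ of order $k-1$ with $W_i$ complete to $\{v_i,v_{i+1}\}$. This preserves $k$-colourability. The cliques $W_i+v_i$, the cliques $W_i+v_{i+1}$, and the original edges form three families of disjoint cliques, which we pad with singletons.

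We call the vertices on the two sides of our bipartite tournament rows and columns. The rows are the vertices of $G$ and of the sets $A^j=\{a^j_{\alpha\beta}:\alpha,\beta\in[k]\}$, $j\in[k]$. For each $\beta\in[k]$, the columns of {\bf type} $\beta$ are the vertices $y^\beta_x$, $x\in V(G)$, and $b^j_{\alpha\beta}$, $j,\alpha\in[k]$. The {\bf partner} of $y^\beta_x$ is $x$, and that of $b^j_{\alpha\beta}$ is $a^j_{\alpha\beta}$. For each $\beta$, arrange the rows and the columns of type $\beta$ in a sequence of blocks:
\begin{itemize}
\item first $A^\beta\cup\{b^\beta_{\alpha\beta}:\alpha\in[k]\}$;
\item then the sets $P\cup\{y^\beta_x:x\in P\}$ for $P\in\mathcal P_\beta$;
\item finally the sets $A^j\cup\{b^j_{\alpha\beta}:\alpha\in[k]\}$ for $j\ne\beta$.
\end{itemize}
Arcs between blocks go forward. Inside a block, a column is dominated by its partner and dominates the other rows.

Given a proper $k$-colouring of $G$, colour $a^j_{\alpha\beta}$ with $\alpha$ and each column with its type. The columns of a bad cycle would have a common type, so the cycle would lie in one block. Its rows would then be partners of columns of that block, and such rows have distinct colours. So no cycle is bad.

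Conversely, let $\phi$ be an acyclic $k$-dicolouring. For fixed $j$, any two of the $k^2$ arcs $a^j_{\alpha\beta}b^j_{\alpha\beta}$ lie on a $4$-cycle, so they receive distinct ordered pairs of colours (as in~\cite[Section~2]{BPY}). Hence $A^j$ uses all $k$ colours. For $j\ne j'$, choose $a\in A^j$ and $a'\in A^{j'}$ of the same colour. The cycle $(a,y^j_x,a',y^{j'}_{x'})$ gives $\phi(y^j_x)\ne\phi(y^{j'}_{x'})$ for all $x,x'$. Therefore each of the $k$ sets $\{y^j_x:x\in V(G)\}$ is monochromatic. If $x\ne x'$ lie in a clique of $\mathcal P_j$, then the cycle $(x,y^j_x,x',y^j_{x'})$ gives $\phi(x)\ne\phi(x')$. So $\phi$ is proper on $G$.
\end{proof}

\section{Polynomial-time algorithms for two colours}\label{sec:algo}

We prove two extensions of Theorem~\ref{thm:BPY}. In both, the algorithm finds a colouring when one exists.

\begin{theorem}\label{thm:bounded}
For every fixed $c$, \AD{2} is solvable in polynomial time on multipartite tournaments whose parts have at most $c$ vertices.
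\end{theorem}

\begin{theorem}\label{thm:twoparts}
\AD{2} is solvable in polynomial time on multipartite tournaments with at most two non-trivial parts.
\end{theorem}

The proof of Theorem~\ref{thm:BPY} in~\cite{BPY}, which builds on a decomposition of Klingelhoefer and Newman~\cite{KN}, cuts the tournament along a shortest path into pieces with polynomially many colourings, and then applies dynamic programming. We follow this plan for Theorem~\ref{thm:bounded}. It fails for Theorem~\ref{thm:twoparts}, since a piece may have exponentially many colourings, and many independent choices may propagate over a long distance. We will show that, wherever they do, the colours of all vertices outside one part are determined by a bounded number of guesses.

\subsection{Layers, guesses, and the proof of Theorem~\ref{thm:bounded}}

Strong components can be coloured independently, so let $D$ be a strong multipartite tournament on $n\ge3$ vertices.

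\begin{lemma}\label{lem:short}
In a coloured multipartite tournament, a shortest bad cycle has length $3$, $4$ or $6$. Length $6$ is possible only if there are at least three non-trivial parts.
\end{lemma}
\begin{proof}
If the cycle is monochromatic, then it is induced, so it has length at most $4$. Suppose that it is an alternating cycle $(v_0,v_1,\dots)$ of length at least $6$. A chord joining the two colours would give a shorter alternating cycle, so $v_i$ and $v_{i+3}$ lie in the same part for all $i$. Hence $v_0,v_1,v_2$ lie in three distinct non-trivial parts. If the length were at least $8$, then both $v_5$ and $v_6$ would lie in the part of $v_0$, which is impossible.
\end{proof}

Gutin~\cite{Gut} and Petrovi\'c and Thomassen~\cite{PT} proved that a multipartite tournament with at most one source has a vertex from which every vertex is at distance at most $4$. Applying this to the converse of $D$, we find a vertex $r$ that every vertex reaches by a path of length at most $4$. Let $L_i$ be the set of vertices at distance $i$ from $r$, let $L_h$ be the last non-empty layer, and put $W[s,t]=L_s\cup\dots\cup L_t$. The {\bf diameter} of a set $W$ is the largest distance in $D$ from a vertex of $W$ to another.

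\begin{enumerate}[label={\rm(L\arabic*)}]
\item\label{L1} If $u\in L_i$ and $v\in L_j$ are adjacent and $j\ge i+2$, then $v\to u$. In particular, a cycle of length $\ell$ lies in $\ell$ consecutive layers.
\item\label{L2} The set $W[s,t]$ has diameter at most $t-s+6$.
\end{enumerate}
For~\ref{L2}, let $u,v\in W[s,t]$. If $s\le2$, go from $u$ to $v$ through $r$. Otherwise, a shortest path from $r$ to $v$ has adjacent vertices in $L_{s-3}$ and $L_{s-2}$, and $u$ dominates one of them.

From now on, $\phi$ is an arbitrary acyclic $2$-dicolouring of $D$, with classes $V_1,V_2$. The algorithm has no access to $\phi$. We consider procedures that make a bounded number of choices, each among polynomially many options, and otherwise run in polynomial time. We say that we can {\bf guess} an object with a given property if, for some such procedure and every $\phi$, some sequence of choices produces an object with that property. Trying all choices then gives a list of candidates in polynomial time. We always describe the correct sequence of choices, and call a vertex {\bf known} once its colour under $\phi$ has been guessed or deduced.

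\begin{lemma}\label{lem:anchor}
Fix $d$, and let $W$ have at least two vertices and diameter at most $d$. We can guess a set $Q$ of at most $24d$ vertices such that $D[Q]$ is strong and every vertex of $W$ has an in-neighbour and an out-neighbour in $Q$. We can further guess the colours of $Q$, and those of all vertices of $W$ outside a bounded number of parts.
\end{lemma}
\begin{proof}
Fix $w\in W$, and let $W^*$ be the union of the closed walks of length at most $2d$ through $w$. Every vertex of $W$ lies in $W^*$ and has an in-neighbour and an out-neighbour there. For each colour $i$ used on $W^*$, take a source of $D[W^*\cap V_i]$, and let $P$ be its part. This source dominates $(W^*\cap V_i)\setminus P$. By Observation~\ref{obs}(b), for each $j$, a single vertex of $(W^*\cap V_j)\setminus P$ dominates all vertices of $W^*\cap V_i\cap P$ that have an in-neighbour in that set. So at most six vertices of $W^*$ provide an in-neighbour for each vertex of $W$, and similarly six provide an out-neighbour. Let $Q$ be the union of closed walks of length at most $2d$ joining $w$ to these twelve vertices. Guess $Q$ and its colours.

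Set aside the parts meeting $Q$, and divide the other vertices of $W$ into classes according to their out-neighbours in $Q$. Let $A$ be a class. Since $D[Q]$ is strong, it has an arc $qq'$ with $q'\Ra A\Ra q$. If $\phi(q)=\phi(q')$, then all of $A$ has the other colour. Otherwise, say $\phi(q')=1$ and $\phi(q)=2$. No arc $aa'$ of $D[A]$ goes from colour $2$ to colour $1$, as $(q,q',a,a')$ would be bad. Guess whether $A\cap V_1$ is empty and, if not, guess a sink $a$ of $D[A\cap V_1]$. A neighbour of $a$ in $A$ has colour $1$ if and only if it dominates $a$. So all vertices of $A$ outside the part of $a$ become known.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By~\ref{L2} and Lemma~\ref{lem:anchor}, we can guess the restriction of $\phi$ to $W[s,s+5]$. For $0\le s\le h$, list the candidates that are acyclic dicolourings of $D[W[s,s+5]]$. By Lemma~\ref{lem:short} and~\ref{L1}, we have $\dict(D)\le2$ if and only if one can select a candidate for each $s$ so that consecutive ones agree where both are defined. This is a reachability problem in a digraph of polynomial size.
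\end{proof}

\subsection{Decisive partial colourings}

For the rest of this section, $X$ and $Y$ are two parts of $D$ and all other parts are trivial. A cycle is {\bf short} if it has length at most $4$. By Lemma~\ref{lem:short}, only short cycles need to be considered.

Let $F\subseteq W\subseteq V(D)$ and $\pi\colon F\to\{1,2\}$. The graph $G(W,\pi)$ has vertex set $W$. Two vertices $x,x'$ of the same part are joined in it if there is a cycle $(x,z,x',z')$ with $z,z'\in F$ and $\pi(z)=\pi(z')$; we call $z$ and $z'$ {\bf witnesses} of this edge. A $2$-colouring of $W$ {\bf obeys} $\pi$ if it extends $\pi$ and is a proper colouring of $G(W,\pi)$. We say that $\pi$ is {\bf decisive on $W$} if some colouring obeys $\pi$, and every colouring obeying $\pi$ is an acyclic dicolouring of $D[W]$. This can be tested in polynomial time: for each short cycle and each way of making it bad, we solve a precolouring extension problem with two colours. Note that $\phi|_W$ always obeys $\phi|_F$. We write $G_W$ for $G(W,\phi|_W)$.

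Suppose that all vertices of a short cycle of $D[W]$ but one are in a known set $F$, and that one colour for the last vertex would make the cycle bad. Then that vertex has the other colour, and we may add it to $F$. We call $F$ {\bf closed in $W$} if no vertex can be added in this way.

\begin{lemma}\label{lem:closed}
If $F$ is closed in $W$ and $\psi$ obeys $\phi|_F$, then every short cycle of $D[W]$ that is bad for $\psi$ has two vertices outside $F$ lying in different parts.
\end{lemma}
\begin{proof}
As $\phi$ has no bad cycle and $F$ is closed, the cycle has at least two vertices outside $F$. If they all lie in one part, then they are two opposite vertices of a $4$-cycle, and the other two witness an edge between them. This contradicts the fact that $\psi$ is proper.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $d$. If $W$ has diameter at most $d$, then we can guess $F\subseteq W$ together with $\phi|_F$, such that $\phi|_F$ is decisive on $W$.
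\end{lemma}
\begin{proof}
We may assume that $|W|\ge2$. Apply Lemma~\ref{lem:anchor}, and guess the colours of the boundedly many vertices of $W\setminus(X\cup Y)$ that are still unknown. Divide the unknown vertices of $W\cap X$, and those of $W\cap Y$, into classes according to their in-neighbours and out-neighbours in $Q$.

\begin{claim}
Let $A\subseteq X$ and $B\subseteq Y$ be classes. After one more guess, all arcs between the unknown vertices of $A$ and those of $B$ have the same direction.
\end{claim}
\begin{proofclaim}
Take $x\in A$ and $y\in B$. We first show that one of them reaches the other by a path of length $2$ or $3$ with interior in $Q$. Let $Q^+$ and $Q^-$ be the sets of vertices of $Q$ with an in-neighbour, respectively an out-neighbour, in $\{x,y\}$. They are non-empty and cover $Q$. If they intersect, then we have a path of length $2$. Otherwise there is an arc $qq'$ from $Q^+$ to $Q^-$. If it does not give a path of length $3$, then, up to symmetry, $x\to q\to q'\to x$ and neither $q$ nor $q'$ is adjacent to $y$. But then both lie in $Y$, which is impossible.

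By symmetry, let the path go from $y$ to $x$. Its interior closes every arc from $A$ to $B$ into a short cycle. Hence there are colours $i,j$ such that no arc goes from $A\cap V_i$ to $B\cap V_j$. The set $B'$ of vertices of $B$ with an in-neighbour in $A\cap V_i$ therefore has colour $3-j$. By Observation~\ref{obs}(b), it is empty or equal to $N^+(a)\cap B$ for some $a\in A$, so we can guess it. Every vertex of $A$ with an out-neighbour in $B\setminus B'$ has colour $3-i$. Now the unknown vertices of $B$ dominate the unknown vertices of $A$.
\end{proofclaim}

Apply the claim to all pairs of classes. Then, for each class, guess whether its unknown vertices all have the same colour and, if so, guess this colour. Let $F_0$ be the set of known vertices of $W$, and call the non-empty sets $A\setminus F_0$, for $A$ a class, {\bf blocks}. Every block contains both colours, and all arcs between two given blocks have the same direction.

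For each block $A$ and all colours $i,j$, guess a vertex $a\in A\cap V_i$ whose out-neighbourhood in $F_0\cap V_j$ contains that of every other vertex of $A\cap V_i$. It exists by Observation~\ref{obs}(b). Any vertex of $A$ with an out-neighbour in $(F_0\cap V_j)\setminus N^+(a)$ has colour $3-i$, and becomes known. Do the same with in-neighbourhoods. Finally, enlarge the set of known vertices of $W$ to a set $F$ closed in $W$. By construction:
\begin{enumerate}[label={$(\star)$}]
\item\label{star} Every block has vertices of both colours in $F$. If $v\in W\setminus F$ has a neighbour $f\in F_0$, then for each $i$ the block of $v$ has a vertex in $F\cap V_i$ that is joined to $f$ in the same direction as $v$.
\end{enumerate}

Suppose that some $\psi$ obeying $\phi|_F$ has a bad short cycle, and choose such a cycle $C$ with as few vertices outside $F$ as possible. Let $v\in V(C)\setminus F$. If at most one neighbour of $v$ on $C$ is in $F_0$, then~\ref{star} lets us replace $v$ by a vertex of $F$ of colour $\psi(v)$ in the same block. The result is a closed walk of length at most $4$, hence a cycle, and it is bad for $\psi$. This contradicts the choice of $C$. So both neighbours of $v$ on $C$ are in $F_0$.

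By Lemma~\ref{lem:closed}, it follows that $C=(x,f,y,f')$, where $f,f'\in F_0$ and $x,y\notin F$ are adjacent, say $x\to y$. By~\ref{star}, the block of $x$ contains $x^*\in F$ with $f'\to x^*$ and $\phi(x^*)=\phi(f')$. The triangle $(x^*,y,f')$ shows that $F$ is not closed, a contradiction.
\end{proof}

The next lemma handles long stretches of $D$. A vertex {\bf splits} a set if it has both an in-neighbour and an out-neighbour in it.

\begin{lemma}\label{lem:wires}
Let $W\subseteq V(D)$. Suppose that $B_1,\dots,B_{13}\subseteq X$ are distinct components of $G_W$, all split by a vertex $z_0\in W\setminus X$. Then we can guess, with its colours, a set $F\subseteq W\setminus X$ containing every vertex of $W\setminus X$ that splits all the $B_i$.
\end{lemma}
\begin{proof}
Call the vertices of $W\setminus X$ {\bf columns}. As $B_i$ is connected, it contains an edge $a_ia_i'$ of $G_W$ with $a_i\to z_0\to a_i'$. Guess $z_0$, these edges, two witnesses for each edge, and the colours of all these columns.

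Let $F$ denote the current set of known columns, and let $A_i$ be the component of $G(W,\phi|_F)$ containing $a_i$ and $a_i'$. Thus $A_i\subseteq B_i$. Two columns $z,z'$ {\bf cross} if there is a cycle $(x,z,x',z')$ with $x\in A_i$, $x'\in A_l$, and $i\ne l$. Since $B_i\ne B_l$, crossing columns have different colours. As long as an unknown column crosses a known one, add it to $F$ and update the sets $A_i$. We consider the final situation. For a column $z$, let $I^+(z)$ and $I^-(z)$ be the sets of indices $i$ such that $z$ has an out-neighbour, respectively an in-neighbour, in $A_i$.

\begin{claim}\label{cl:small}
If $z$ is an unknown column, then $|I^+(z)|\le2$ or $|I^-(z)|\le2$.
\end{claim}
\begin{proofclaim}
Suppose that $z$ splits three of the sets $A_i$. In each of them it splits an edge with known witnesses, and two of these edges have witnesses of the same colour. So there are $i\ne l$, vertices $x,x'\in A_i$ and $u,u'\in A_l$, and known columns $w,v$ of the same colour, such that $(x,z,x',w)$ and $(u,z,u',v)$ are cycles. As $z$ crosses neither $w$ nor $v$, we have $w\to u'$ and $v\to x'$. Then the cycle $(x',w,u',v)$ shows that $w$ and $v$ cross, a contradiction. Hence $|I^+(z)\cap I^-(z)|\le2$.

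If $i\in I^+(z)\setminus I^-(z)$ and $l\in I^-(z)\setminus I^+(z)$, then the cycle $(a_i,z_0,a'_l,z)$ shows that $z$ crosses $z_0$. So one of $I^+(z)$ and $I^-(z)$ contains the other, and the claim follows.
\end{proofclaim}

Call a column $z$, known or not, {\bf late} if $|I^+(z)|\le3$, and {\bf early} if $|I^-(z)|\le3$. Columns of the same colour do not cross, so their sets $I^+$ are nested, and so are their sets $I^-$. Hence the sets $I^+(z)$ of late columns cover at most six indices, and so do the sets $I^-(z)$ of early columns. Fix an index $i$ covered by neither family. By Claim~\ref{cl:small}, no unknown column splits $A_i$. It therefore suffices to prove that $A_i=B_i$.

Otherwise $G_W$ has an edge $xx'$ with $x\in A_i$ and $x'\notin A_i$. It comes from a cycle $(x,z,x',z')$ in which $z,z'$ have the same colour and are not both known. By directional duality, assume that $z$ is unknown. As $i\in I^-(z)$, the column $z$ is not early, so $|I^+(z)|\le2$. Let $l\in I^+(z')\setminus I^+(z)$, and let $u\in A_l$ be an out-neighbour of $z'$. The cycle $(u,z,x',z')$ shows that $ux'$ is an edge of $G_W$, so $l=i$. Thus $|I^+(z')|\le3$, that is, $z'$ is late. But $i\in I^+(z')$, a contradiction.
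\end{proof}

\subsection{Proof of Theorem~\ref{thm:twoparts}}

For $t\ge s+5$, the {\bf ends} of $W[s,t]$ are the disjoint sets $W[s,s+2]$ and $W[t-2,t]$. A component of a graph on $W[s,t]$ is {\bf long} if it meets both ends. A {\bf record} is a triple $(s,t,\pi)$, with $t\ge s+5$, such that $\pi$ is decisive on $W[s,t]$ and every long component of $G(W[s,t],\pi)$ meets the domain of $\pi$. Records can be recognised in polynomial time.

\begin{lemma}\label{lem:record}
For each $s\in\{0,\dots,h\}$, we can guess a record $(s,t,\pi)$ in which $\pi$ is a restriction of $\phi$.
\end{lemma}
\begin{proof}
Guess the least $t\ge s+5$ such that $G_{W[s,t]}$ has at most $24$ long components. We have $t\le h+5$, since there is no long component when $t\ge h+3$. Put $W=W[s,t]$.

We first guess $F\subseteq W$ such that $\phi|_F$ is decisive on $W$. If $t\le s+9$, then we use~\ref{L2} and Lemma~\ref{lem:local}. Otherwise, $G_{W[s,t-1]}$ has at least $25$ long components. Each lies in $X$ or in $Y$, so by symmetry $13$ of them lie in $X$. Let $M=W[s+4,t-5]$. By~\ref{L1}, every vertex of $M\setminus X$ splits these $13$ components. Such a vertex exists, as $M$ contains two consecutive non-empty layers. By Lemma~\ref{lem:wires}, we can make $M\setminus X$ known. Enlarging it to a set closed in $M$ gives a restriction of $\phi$ that is decisive on $M$, by Lemma~\ref{lem:closed}. Lemma~\ref{lem:local} gives restrictions decisive on $W[s,s+6]$ and on $W[t-7,t]$. Every short cycle of $D[W]$ lies in one of these three sets, so we take for $F$ the union of the three domains.

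Now guess one vertex of each long component of $G_W$, with its colour, and add it to $F$. Then $\pi=\phi|_F$ is still decisive on $W$. Let $A$ be a component of $G(W,\pi)$ disjoint from $F$; it lies in one part. Exchanging the two colours of $\phi$ on $A$ gives a colouring that obeys $\pi$, and so has no bad cycle. Hence no edge of $G_W$ leaves $A$, since such an edge and its witnesses would now form a bad cycle. So $A$ is a component of $G_W$. As it avoids $F$, it is not long.
\end{proof}

For every $s$, list the candidates given by Lemma~\ref{lem:record} and keep those that are records. A record $(s',t',\pi')$ {\bf follows} $(s,t,\pi)$ if $s'=t-2$ and some colouring of $W[s,t']$ obeys $\pi$ on $W[s,t]$ and $\pi'$ on $W[s',t']$. This is again a precolouring extension problem with two colours. The algorithm looks for a sequence $(s_j,t_j,\pi_j)$, $1\le j\le p$, of listed records, each following the previous one, with $s_1=0$ and $t_p\ge h$. This takes polynomial time, and by Lemma~\ref{lem:record} it succeeds if $\dict(D)\le2$.

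Conversely, suppose that it succeeds, and put $W_j=W[s_j,t_j]$. For $1\le j<p$, let $\phi_j$ be a colouring of $W_j\cup W_{j+1}$ obeying both $\pi_j$ and $\pi_{j+1}$. Let $\phi_0$ obey $\pi_1$ and let $\phi_p$ obey $\pi_p$. Define $\psi_j$ on $W_j$ to be $\phi_j$ on the components of $G(W_j,\pi_j)$ that meet $W[t_j-2,t_j]$, and $\phi_{j-1}$ on the others. It obeys $\pi_j$, so it is an acyclic dicolouring of $D[W_j]$.

The colourings $\phi_{j-1}$ and $\phi_j$ agree on every long component, because such a component meets the domain of $\pi_j$. Hence $\psi_j$ equals $\phi_{j-1}$ on the first end of $W_j$, and $\phi_j$ on the second. So $\psi_j$ and $\psi_{j+1}$ agree on $W_j\cap W_{j+1}$, while non-consecutive sets $W_j$ are disjoint. The $\psi_j$ therefore combine into a colouring of $D$. Consecutive sets $W_j$ share three layers, so every short cycle lies in some $W_j$, and none is bad.\qed

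\section{NP-completeness for two colours}\label{sec:two}

\subsection{Complexity for multipartite tournaments}

With three non-trivial parts, alternating $6$-cycles come into play, and they make the problem hard.

\begin{theorem}\label{thm:tripartite}
\AD{2} is NP-complete on tripartite tournaments, and on multipartite tournaments in which at most one part has more than two vertices.
\end{theorem}

We go through a satisfiability problem, in which a distinguished variable $\top$ is always true. A {\bf gate} is a quadruple $(\Lambda_1,\Lambda_2,\lambda,\mu)$ consisting of two sets of literals and two literals. It is satisfied if one of the following holds:
\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} all literals of $\Lambda_1$ are true and $\mu$ is false;
\item\label{G2} all literals of $\Lambda_2$ are true and $\lambda\vee\mu$ is true.
\end{enumerate}
The gate {\bf carries} a variable $u$ if $u$ or $\bar u$ is in $\Lambda_1\cup\Lambda_2$. A sequence of gates $g_1,\dots,g_m$ is {\bf continuous} if $g_m=(\emptyset,\emptyset,\top,\top)$, every other gate carries $\top$, and a variable occurring in $g_s$ and $g_{s'}$ is carried by $g_t$ whenever $s\le t<s'$.

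\begin{lemma}\label{lem:gates}
It is NP-hard to decide whether all gates of a continuous sequence can be satisfied simultaneously.
\end{lemma}
\begin{proof}
Take a {\sc 3-Sat} formula with clauses $\alpha_i\vee\beta_i\vee\gamma_i$, $i\in[N]$, and let $\ell$ range over the literals of its variables. Stage $i$ has variables $d_i$, $p^s_{i,\ell}$, and $q^s_{i,\ell}$, for $s\in\{1,2\}$ and all $\ell$. Let $\Delta_i^s$ consist of $\top$, all literals $p^s_{i,\ell}$ and $\bar q^s_{i,\ell}$, and $d_i$ if $s=1$ or $\bar d_i$ if $s=2$. The gates of stage $i$ are
\[
(\Delta_i^s,\ \Delta_i^{3-s},\ \bar p^s_{i,\ell},\ q^s_{i,\ell})\qquad\text{for all $s$ and $\ell$.}
\]
Because of $d_i$, the sets $\Delta_i^1$ and $\Delta_i^2$ cannot both be true. So these gates are all satisfied if and only if there is $s_i\in\{1,2\}$ such that $\Delta_i^{3-s_i}$ is true and $p^{s_i}_{i,\ell}$ implies $q^{s_i}_{i,\ell}$ for all $\ell$.

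We list the stages in order. Before stage $1$ we insert the clauses $p^s_{1,\ell}\vee p^s_{1,\bar\ell}$ for all $s$ and $\ell$. After stage $i$ we insert the clauses
\[
\bar q^1_{i,\alpha_i}\vee\bar q^1_{i,\alpha_i},\qquad
\bar q^2_{i,\beta_i}\vee\bar q^2_{i,\gamma_i},\qquad\text{and, if $i<N$,}\quad
\bar q^s_{i,\ell}\vee p^{s'}_{i+1,\ell}\ \text{ for all $s,s',\ell$.}
\]
A clause $\lambda\vee\mu$ is written as the gate $(\Lambda,\emptyset,\lambda,\mu)$, where $\Lambda$ consists of $\bar\top$ and all variables of the stages immediately before and after it. Appending $(\emptyset,\emptyset,\top,\top)$ gives a continuous sequence.

Given an assignment satisfying the formula, let $s_i=1$ if $\alpha_i$ is true and $s_i=2$ otherwise. Make $\Delta_i^{3-s_i}$ true, and make $p^{s_i}_{i,\ell}$ and $q^{s_i}_{i,\ell}$ true exactly when $\ell$ is false. This satisfies all gates.

Conversely, suppose that all gates are satisfied. Let $P_i$ and $Q_i$ be the sets of literals $\ell$ for which $p^{s_i}_{i,\ell}$, respectively $q^{s_i}_{i,\ell}$, is true. Then $P_1\subseteq Q_1\subseteq P_2\subseteq\dots\subseteq Q_N$, and $Q_i$ misses a literal of the $i$th clause. So the literals outside $P_1$ meet every clause. No two of them are complementary, so the formula is satisfiable.
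\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tripartite}]
Let $g_1,\dots,g_m$ be a continuous sequence. We build a multipartite tournament $D$ on $X\cup Y\cup Z$, in which $X$ is a part and every other part has size at most $2$ and lies in $Y$ or in $Z$. Deleting the arcs inside $Y$ and inside $Z$ will give a tripartite tournament $D'$.

The vertices of $X$ are called {\bf rows}, and each is labelled by a literal. There are {\bf free} vertices $v_1,\dots,v_m\in Y$. All other vertices of $Y\cup Z$ are {\bf fixed} and have a {\bf type} in $\{1,2\}$. Given a truth assignment, the {\bf intended colour} of a fixed vertex is its type, and that of a row is $2$ if its label is true and $1$ otherwise.

The construction is organised along a linear sequence of {\bf cells}, grouped into $m$ periods. Period $t$ consists of a lock, then hubs $H_1(u,t)$ and $H_2(u,t)$ for every variable $u$, and then a gate cell $\Gamma_t$ containing $v_t$. For a literal $\nu$, we write $H_j(\nu,t)$ for the hub of its variable. Each vertex of $Y\cup Z$ lies in one cell. Each row has a {\bf $1$-cell} and a {\bf $2$-cell}, and no row will have one of them before $\Gamma_t$ and the other after it. Most arcs are given by three rules.
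\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} An arc between vertices of $Y\cup Z$ in different cells goes from the earlier cell to the later one.
\item\label{R2} The same holds for a row and a fixed vertex of type $j$, where the row is regarded as lying in its $j$-cell.
\item\label{R3} A row dominates $v_t$ if neither of its cells is after $\Gamma_t$, and is dominated by $v_t$ otherwise.
\end{enumerate}
We now describe the cells and the remaining arcs. A {\bf junction} of type $j$ for a variable $u$ consists of a part $\{a,b\}\subseteq Y$ of two fixed vertices of type $j$, and some rows labelled $u$ or $\bar u$. We have $a\to x\to b$ if $x$ is labelled $u$, and $b\to x\to a$ if it is labelled $\bar u$.

\smallskip
\noindent{\it Hubs.} The hub $H_j(u,t)$ is a junction of type $j$ for $u$, whose rows are those having it as their $j$-cell. Two rows, labelled $u$ and $\bar u$, have $1$-cell $H_1(u,t)$ and $2$-cell $H_2(u,t)$. Further rows are added below.

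\smallskip
\noindent{\it Gate cells.} Let $g_t=(\Lambda_1,\Lambda_2,\lambda,\mu)$. Apart from $v_t$, the cell $\Gamma_t$ consists of the sequence
\begin{equation}\label{eq:seq}
z_1,\ x_1,\ y,\ z_2,\ x_2,\ (J^1_\nu)_{\nu\in\Lambda_1},\ r_1,\ (J^2_\nu)_{\nu\in\Lambda_2},\ r_2 .
\end{equation}
\begin{itemize}
\item The fixed vertex $z_j$ has type $j$, and $y$ has type $1$. The sets $\{z_1,z_2\}\subseteq Z$ and $\{v_t,y\}\subseteq Y$ are parts.
\item The rows $x_j$ and $r_j$ have $j$-cell $\Gamma_t$. The row $x_1$ has label $\bar\mu$ and $2$-cell $H_2(\mu,t)$. The row $x_2$ has label $\lambda$ and $1$-cell $H_1(\lambda,t)$. The rows $r_1,r_2$ have label $\top$, and their other cell is the lock of period $t$.
\item Each $J^j_\nu$ is a junction of type $j$ with two rows, both with $j$-cell $\Gamma_t$. Its {\bf old} row has label $\nu$ and other cell $H_{3-j}(\nu,t)$. Its {\bf new} row has label $\bar\nu$ and other cell $H_{3-j}(\nu,t+1)$.
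\end{itemize}
The arcs between different terms of~\eqref{eq:seq} that are not given by~\ref{R2} go forward. The vertex $v_t$ dominates the fixed vertices of type $1$ in $\Gamma_t$ other than $y$, and is dominated by those of type $2$. By~\ref{R3}, it dominates the new rows of $\Gamma_t$ and is dominated by the other rows of $\Gamma_t$.

\smallskip
\noindent{\it Locks.} The lock of period $t$ has fixed vertices $c_1,c_2,e_1,e_2\in Y$ and $f_1,f_2,h_2\in Z$, each forming a trivial part, whose types are their indices. It has two more rows $w,w'$, labelled $\bar\top$. Both cells of $w$ are the lock. The $2$-cell of $w'$ is the lock and its $1$-cell is $H_1(\top,t)$. An arc of the lock not given by~\ref{R2} goes forward in the first, second, or third of the orders
\begin{equation}\label{eq:lock}
(c_1,w,e_1,f_1),\qquad (e_2,f_2,r_1,h_2,c_2),\qquad (c_2,w,w',h_2,f_2,f_1,e_2,e_1,r_2,c_1),
\end{equation}
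according as the intended colours of its ends are both $1$, both $2$, or different.

\smallskip
The construction takes polynomial time. Since $D'$ is a subdigraph of $D$, the theorem follows from Lemma~\ref{lem:gates} and the next two claims.

\begin{claim}
If all gates can be satisfied, then $\dict(D)\le2$.
\end{claim}
\begin{proofclaim}
Use the intended colours of a satisfying assignment, and give $v_t$ colour $1$ if $g_t$ satisfies~\ref{G1} and colour $2$ otherwise. In $D[V_i]$, place each row in its $i$-cell. In $D[V_1,V_2]$, place each row of colour $i$ in its $(3-i)$-cell. By \ref{R1}--\ref{R3}, in each of these three digraphs, all arcs between different cells go forward. So it suffices to look at one cell at a time.

A lock is acyclic in each of the three digraphs, by~\eqref{eq:lock}. So is a junction, because the rows placed in it have a common colour, and hence a common label. By~\eqref{eq:seq}, a cycle in $\Gamma_t$ must therefore contain $v_t$. In the rest of the argument, neighbours are taken inside $\Gamma_t$.

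Suppose that $v_t$ has colour $1$. Among the rows with $1$-cell $\Gamma_t$, the new ones have colour $1$ and all others have colour $2$. So $v_t$ has no in-neighbour in $D[V_1]$ and no out-neighbour in $D[V_1,V_2]$.

Suppose that $v_t$ has colour $2$, so that~\ref{G2} holds. Among the rows with $2$-cell $\Gamma_t$, the new ones have colour $1$ and all others, except possibly $x_2$, have colour $2$. So $v_t$ has no out-neighbour in $D[V_2]$, and its only possible in-neighbour in $D[V_1,V_2]$ is $x_2$. We may thus assume that $x_2$ has colour $1$. Then $\lambda$ is false and $\mu$ is true, so $x_1$ has colour $1$ and is not placed in $\Gamma_t$ in $D[V_1,V_2]$. Replace the first five terms of~\eqref{eq:seq} by $y,z_2,x_2,v_t,z_1$. Now all arcs of $D[V_1,V_2]$ in $\Gamma_t$ between different terms go forward, so there is no cycle.
\end{proofclaim}

\begin{claim}
If $\dict(D')\le2$, then all gates can be satisfied.
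\end{claim}
\begin{proofclaim}
Let $\phi$ be an acyclic $2$-dicolouring of $D'$, and consider period $t$. The cycle $E=(e_1,f_1,e_2,f_2)$ uses both colours. We have $w\Ra E\Ra\{r_1,r_2\}$, as well as $r_1\to c_2\to w$ and $r_2\to c_1\to w$. By Observation~\ref{obs}(a), $\phi(r_1)=\phi(r_2)\ne\phi(w)$. Let $\varepsilon_t=\phi(r_1)$.

For any fixed vertices $k_1,k_2$ of types $1,2$ in period $t$ and outside $E$, there is a cycle $(k_1,r_1,k_2,r_2)$. So, outside $E$, the fixed vertices of type $1$ in this period have one colour, and those of type $2$ have the other. The triangles $(w,h_2,c_2)$ and $(w',h_2,c_2)$ then show that type $2$ has colour $\varepsilon_t$, and that $w'$ does not.

It follows that two rows of a junction with opposite labels have different colours. Hence, in $H_1(u,t)$ and $H_2(u,t)$, all rows labelled $u$ have one colour, say $\kappa(u,t)$, and all rows labelled $\bar u$ have the other. If $g_t$ carries $u$, then the corresponding junction of $\Gamma_t$ gives $\kappa(u,t)=\kappa(u,t+1)$. The row $w'$ gives $\kappa(\top,t)=\varepsilon_t$. So $\varepsilon_t$ does not depend on $t$, and we may assume that it is $2$. By continuity, $\kappa(u,t)$ is the same for all $t$ such that $u$ occurs in $g_t$. Declare $u$ true if this colour is $2$. Then the fixed vertices of $\Gamma_t$, its old rows, and $x_1,x_2,r_1,r_2$ all have their intended colours.

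Let $j=\phi(v_t)$ and $\nu\in\Lambda_j$. Let $x$ be the new row of $J^j_\nu$, and let $b$ be its out-neighbour in that junction. The cycle $(v_t,x,b,r_j)$ gives $\phi(x)=1$. So the old row has colour $2$, and $\nu$ is true. If $j=1$, then the triangle $(v_t,z_1,x_1)$ shows that $\mu$ is false, so~\ref{G1} holds. If $j=2$, then $\lambda$ and $\mu$ are not both false, for otherwise the cycle $(x_2,v_t,z_1,x_1,y,z_2)$ would be alternating. So~\ref{G2} holds.
\end{proofclaim}
This completes the proof.
\end{proof}

\subsection{Split digraphs and bounded independence number}

An oriented graph is {\bf split} if its vertices can be partitioned into an independent set and a tournament. Hardness for split digraphs was proved in~\cite{BPY} for $k\ge3$, and the case $k=2$ was left open.

\begin{theorem}\label{thm:split}
\AD{2} is NP-complete on split digraphs, and on oriented graphs whose vertices can be partitioned into two tournaments.
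\end{theorem}
\begin{proof}
Let $\mathcal H$ be a $3$-uniform hypergraph on $[n]$. Take, in this order, vertices $a_1,\dots,a_n$, a directed triangle $C$, and a directed triangle on $\{a_{e,i}:i\in e\}$ for each edge $e$. Direct all other arcs between these vertices forward. For each $e$ and $i\in e$, add a vertex $s_{e,i}$ with $a_{e,i}\to s_{e,i}\to a_i$. The set $S$ of added vertices is made independent for the first statement, and a transitive tournament for the second.

In an acyclic $2$-dicolouring, some $w\in C$ has the colour of $s_{e,i}$. The cycle $(a_i,w,a_{e,i},s_{e,i})$ then shows that $a_i$ and $a_{e,i}$ have different colours. So the colours of the $a_i$ form a proper colouring of $\mathcal H$.

Conversely, given a proper $2$-colouring of $\mathcal H$, give $a_i$ and $s_{e,i}$ the colour of $i$, give $a_{e,i}$ the other colour, and use both colours on $C$. Arcs entering $S$ join different colours, while arcs leaving $S$ join equal colours. So a bad cycle lies inside $S$ or avoids $S$, and there is none of either kind.
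\end{proof}

Together with Theorems~\ref{thm:BPY} and~\ref{thm:tournaments}, this gives a second dichotomy. For fixed $k\ge2$ and $\alpha\ge1$, \AD{k} on oriented graphs of independence number at most $\alpha$ is polynomial if $(k,\alpha)=(2,1)$, and NP-complete otherwise.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:dichotomy}

The hardness statements are Theorems~\ref{thm:tournaments}, \ref{thm:bipartite}, and~\ref{thm:tripartite}. Assume that neither (i) nor (ii) holds, and let $D$ be an orientation of a graph in $\mathcal G$.

Suppose first that $k\ge3$. For some $c$, the class $\mathcal G$ contains neither $K_c$ nor $K_{c,c}$. So fewer than $c^2$ vertices of $D$ lie outside its largest part. If two vertices of that part have the same out-neighbours, then deleting one of them does not change $\dict(D)$, since it can be given the colour of the other. This reduces $D$ to an instance of bounded size.

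Suppose now that $k=2$. For some $c\ge2$, the class $\mathcal G$ contains neither $K_{c,c,c}$ nor the graph $K_{c,2,\dots,2}$ with $c$ further parts of size $2$. If all parts of $D$ have fewer than $c$ vertices, then we apply Theorem~\ref{thm:bounded}. Otherwise $D$ has at most $c$ non-trivial parts, and all but the two largest have fewer than $c$ vertices.

An acyclic dicolouring remains one when two non-adjacent vertices are joined by a suitably directed arc. Indeed, the new arc belongs to only one of the digraphs $D[V_i]$ and $D[V_i,V_j]$, and we can direct it along an acyclic ordering of that digraph. Hence $\dict(D)\le2$ if and only if the same holds after turning each part other than the two largest into a tournament in some way. There are boundedly many ways to do this, and Theorem~\ref{thm:twoparts} applies to each of them.\qed

\section{Remarks and open problems}\label{sec:remarks}

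The polynomials bounding the running times in Section~\ref{sec:algo} have very large degree, and we have not tried to reduce it.

\begin{problem}
Is there an algorithm of small degree, say with running time $O(n^4)$, for \AD{2} on bipartite tournaments?
\end{problem}

Our results do not cover locally tournament digraphs, for which the case $k=2$ is also asked in~\cite{BPY}. For $k\ge3$, hardness on this class follows from Theorem~\ref{thm:tournaments}.

Finally, the $3$-critical tournaments form an infinite family by Theorem~\ref{thm:critical}, but they can be recognised in polynomial time by Theorem~\ref{thm:BPY}. This suggests that they have a usable structure.

\begin{problem}
Describe all $3$-critical tournaments.
\end{problem}

\end{document}
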